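\documentclass[12pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\lmax}{\ell_{\max}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\caln}{{\mathcal N}}

\begin{document}

\title[Chiral quantum Hall lattices]{Chiral quantum Hall lattices and the set of their Hall fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of $L$-minimal chiral quantum Hall lattices begun by Fr\"ohlich, Studer and Thiran: they correspond to marked Dynkin diagrams. We also show that the Hall fractions of lattices with $\lmax\le\ell$ are well-ordered below $1/(\ell-3)$ and include every rational number from that point on. The smallest one above $1/(\ell-2)$ is attained by $E_{10}$.
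\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the theory developed in \cite{ft,fkst,fst}, a chiral quantum Hall fluid is described by a positive-definite integral lattice $\Gamma$ together with a primitive characteristic covector $Q$. The pair $(\Gamma,Q)$ is called a \emph{chiral quantum Hall lattice} (CQHL), and the number $\sigma=Q^2$ is its \emph{Hall fraction}. In a basis on which $Q$ takes the value 1, the Gram matrix $K$ has odd diagonal entries and $\sigma$ is the sum of the entries of $K^{-1}$. An odd integer $\lmax\ge1/\sigma$, defined in Section \ref{sec:shift}, measures how small the diagonal of $K$ can be made. Stable fluids are expected to have small $\lmax$; the bound proposed in \cite{fkst} is 7 or 9.

A central question of \cite{fst} is which rational numbers occur as Hall fractions and which never do. For odd $\ell\ge3$ let $\calh_\ell$ be the set of Hall fractions of primitive CQHLs with $\lmax\le\ell$. It is shown in \cite{fkst,fst} that the elements of $\calh_\ell$ below $1/(\ell-1)$ are the fractions $N/((\ell-1)N+1)$, and that there are only finitely many lattices if the rank is bounded as well. With no bound on the diagonal it is easy to realise fractions by small matrices (compare \cite{kuo}). Our main result is that $\calh_\ell$ has a sharp threshold.

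\begin{maintheorem}
\label{thm:main}
Let $\ell\ge3$ be odd.
\begin{itemize}
\item[(a)] The elements $\sigma\in\calh_\ell$ with $(\ell-3)\sigma<1$ form a well-ordered subset of $\rr$.
\item[(b)] If $\ell\ge5$, then $\calh_\ell$ contains every rational number $\sigma\ge1/(\ell-3)$.
\end{itemize}
\end{maintheorem}

Thus below the threshold $\calh_\ell$ is nowhere dense, and every point has a gap immediately to its right. For example $\calh_7$ is well-ordered below $1/4$ and contains all rationals from $1/4$ on.

Our method is to keep the sublattice $\ker Q$ fixed and change the rank one lattice which is glued to it. This replaces $K$ by $K+sJ$, where $J$ is the matrix of ones, and allows us to pass to root lattices and to Lorentzian lattices. For even $s$ it is the shift map of \cite{fkst}. We also use odd $s$, as in the composite boson picture of \cite{zhk}, and values of $s$ which make the form indefinite. Section \ref{sec:shift} sets this up. In Section \ref{sec:local} we show that if $G$ is an integer matrix with diagonal entries at most 3, and $t>0$ is fixed, then positivity of $G-tJ$ can be tested on submatrices of bounded size. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

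A primitive CQHL whose Hall fraction lies in the window
$$\Sigma_p=\left[\frac1{2p+1},\frac1{2p-1}\right),\qquad p\ge1,$$
has $\lmax\ge2p+1$, and is called \emph{$L$-minimal} if equality holds. Fr\"ohlich, Studer and Thiran classified the $L$-minimal lattices with $\sigma<1/2p$. In the rest of the window they found those of rank at most 4 and those which are maximally symmetric, and left the general case open \cite[Sections 1, 5, 6]{fst}. We know of no later progress. In Section \ref{sec:minimal} we give the full classification. A \emph{marked diagram} $D$ is a nonempty finite disjoint union of Dynkin diagrams of types $A$, $D$ and $E$, with at least one marked node in each component. Let $\nu(D)$ be the norm of the sum of the fundamental weights of the marked nodes.

\begin{maintheorem}
\label{thm:ade}
For each $p\ge1$, the isomorphism classes of $L$-minimal lattices with $\sigma\in\Sigma_p$ are in bijection with the isomorphism classes of marked diagrams. The lattice corresponding to $D$ has rank equal to the number of nodes of $D$, and
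$$\frac1\sigma=2p-1+\frac1{\nu(D)}.$$
\end{maintheorem}

This determines $\calh_\ell$ below $1/(\ell-2)$. By Theorem \ref{thm:main} there is a gap just above that point, and in Section \ref{sec:gap} we find its exact size.

\begin{maintheorem}
\label{thm:gap}
For odd $\ell\ge3$, the smallest element of $\calh_\ell$ greater than $1/(\ell-2)$ is given by
$$\frac1\sigma=\ell-2-\frac1{1240}.$$
\end{maintheorem}

For a rational $\sigma$ let $\ell(\sigma)$ be the least value of $\lmax$ on primitive CQHLs with Hall fraction $\sigma$. Applying the three theorems with $\ell=2p+1$, $2p+3$ and $2p+5$ gives the following.

\begin{maincorollary}
\label{cor:ell}
Let $\sigma\in\Sigma_p$ be rational. Then $\ell(\sigma)=2p+1$ if and only if $1/\sigma=2p-1+1/\nu(D)$ for some marked diagram $D$. For all other $\sigma\ge1/2p$ we have $\ell(\sigma)=2p+3$. For $\sigma<1/2p$ we have $\ell(\sigma)\le2p+5$, with equality outside a well-ordered set, and in particular whenever $0<2p+1-1/\sigma<1/1240$.
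\end{maincorollary}

As an example, in Section \ref{sec:example} we list the $L$-minimal fractions between $1/2$ and $2/3$.

\section{Shifting the form}
\label{sec:shift}

Let $(\Gamma,Q)$ be a CQHL. Thus $Q$ is a primitive element of the dual lattice, and $Q\cdot x\equiv x\cdot x\pmod2$ for all $x\in\Gamma$. We call $x^2=x\cdot x$ the \emph{norm} of $x$ and $Q(x)=Q\cdot x$ its \emph{charge}. Vectors of charge zero are \emph{neutral}. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eqn:cs}
Q(x)^2\le\sigma x^2.
\end{equation}
In particular, if $\sigma<1$ then $\Gamma$ has no vectors of norm 1, and its vectors of norm 2 are neutral.

A basis of $\Gamma$ is \emph{symmetric} if all its vectors have charge 1. Such bases exist since $Q$ is primitive. Let $L(\Gamma,Q)$ be the least $\ell$ for which there is a symmetric basis whose vectors have norm at most $\ell$. The CQHL is \emph{primitive} if $Q$ restricts to a primitive covector on each indecomposable orthogonal summand of $\Gamma$. In that case $\lmax$ is the largest value of $L$ on these summands. Clearly $L\le\lmax$. Our restrictions on Hall fractions use only a bound on $L$, so the theorems also hold with $L$ in place of $\lmax$.

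Let $\one$ be the column vector of ones, so that $J=\one\one^T$. For an invertible symmetric matrix $G$ put
$$\nu(G)=\one^TG^{-1}\one.$$
This is the norm of the covector which takes the value 1 on each basis vector, and it is additive under block sums. The Gram matrices of symmetric bases of CQHLs are exactly the positive-definite integer matrices $K$ with odd diagonal, and $\sigma=\nu(K)$.

\begin{lemma}
\label{lem:shift}
Let $G$ be an invertible real symmetric $N\times N$ matrix with $\nu(G)\ne0$. Put $Q(x)=\one^Tx$ and $q=G^{-1}\one/\nu(G)$. For every real $s$ the decomposition $\rr^N=\ker Q\oplus\rr q$ is orthogonal for $G+sJ$. This form agrees with $G$ on $\ker Q$, and gives $q$ the norm $s+1/\nu(G)$. If this number is nonzero, it equals $1/\nu(G+sJ)$.
\end{lemma}

\begin{proof}
We have $Q(q)=1$, $x^TJy=Q(x)Q(y)$ and $(G+sJ)q=(s+1/\nu(G))\one$. All the statements follow.
\end{proof}

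We will use this in two ways. If $K$ is positive-definite and $t=1/\nu(K)$, then $K-sJ$ is positive-definite for $s<t$, is semidefinite for $s=t$, and has signature $(N-1,1)$ for $s>t$. Conversely, if $G$ has signature $(N-1,1)$ and $\nu(G)<0$, then $G$ is positive-definite on $\ker Q$, and so $G+sJ$ is positive-definite whenever $s+1/\nu(G)>0$.

\begin{lemma}
\label{lem:summands}
Suppose that $L(\Gamma,Q)\le\ell<9/\sigma$, and that no vector of charge 1 has norm less than $\ell$. Then $(\Gamma,Q)$ is primitive and $\lmax=\ell$.
\end{lemma}

\begin{proof}
There is a symmetric basis whose vectors have norm $\ell$. Suppose one of them is the sum of nonzero orthogonal vectors $y,z\in\Gamma$. Neither of these has charge 1, so $|Q(y)|+|Q(z)|\ge3$. Then
$$\sigma\ge\frac{Q(y)^2}{y^2}+\frac{Q(z)^2}{z^2}\ge\frac{(|Q(y)|+|Q(z)|)^2}{y^2+z^2}\ge\frac9\ell,$$
a contradiction. So each basis vector lies in one indecomposable summand, and the basis is a union of symmetric bases of the summands.
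\end{proof}

\section{A local test for positivity}
\label{sec:local}

Call a real symmetric matrix, indexed by any set, \emph{$k$-positive} if its principal submatrices of order at most $k$ are positive semidefinite. Call it \emph{positive} if this holds for all $k$. A matrix is positive exactly when it is the Gram matrix of a family of vectors in a Hilbert space.

\begin{theorem}
\label{thm:local}
For each real $t>0$ there is an integer $k$ with the following property. If $G$ is a finite symmetric integer matrix with diagonal entries at most $3$, and $G-tJ$ is $k$-positive, then $G-tJ$ is positive.
\end{theorem}

For signed graphs with smallest eigenvalue at least $-2$, a test of this kind is due to Vijayakumar \cite{v}; it rests on the root system method of Cameron, Goethals, Seidel and Shult \cite{cgss}. Jiang and Polyanskii \cite{jp} showed that there is no such test for smallest eigenvalue at least $-3$, so the hypothesis $t>0$ is essential. The auxiliary vectors $h$ in our proof play the part of the large cliques in Hoffman's work \cite{h}.

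We argue by compactness. Fix a nonprincipal ultrafilter on the positive integers, and say that a statement holds for \emph{most} $n$ if it holds on a set in the ultrafilter. Suppose $M_n$ is a matrix indexed by $X_n$, with entries in a finite set which does not depend on $n$. Let $X$ be the ultraproduct of the $X_n$. For $x,y\in X$ represented by $(x_n),(y_n)$, define $M(x,y)$ to be the value taken by $M_n(x_n,y_n)$ for most $n$. By \L o\'s's theorem \cite[Section 4.1]{ck}, $M$ is $k$-positive if and only if $M_n$ is $k$-positive for most $n$.

We also need Witt's theorem \cite[Chapter 4]{cs}: a positive-definite integral lattice generated by vectors of norms 1 and 2 is an orthogonal sum of copies of $\zz$ and root lattices $A_m$, $D_m$, $E_6$, $E_7$, $E_8$.

\begin{lemma}
\label{lem:roots}
Let $A$ be a real symmetric matrix indexed by a finite set $E$. There is an integer $k(A)$ with the following property. Let $F$ be a finite set, and let $M$ be a symmetric matrix indexed by $E\sqcup F$ whose $E\times E$ block is $A$, whose other entries are integers, and which has $M(f,f)\le2$ for $f\in F$. If $M$ is $k(A)$-positive, then $M$ is positive.
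\end{lemma}

\begin{proof}
We first prove this under the extra hypothesis that the $F\times F$ block is positive. If it fails, then for each $n\ge2$ there is an $n$-positive counterexample $M_n$, indexed by $E\sqcup F_n$. The entries of these matrices lie in a finite set, by 2-positivity.

Apply Witt's theorem, with the standard coordinates on $A_m$ and $D_m$ and the inclusions $E_6\subset E_7\subset E_8\subset(\frac12\zz)^8$. We obtain a finite set $V_n$ of coordinates, some of which are grouped into disjoint blocks of eight, and vectors $\phi_n(f)\in(\frac12\zz)^{V_n}$ with
$$\phi_n(f)\cdot\phi_n(f')=M_n(f,f')\qquad(f,f'\in F_n).$$
Each $\phi_n(f)$ is either supported in a block, or is of the form $0$, $\pm e_i$ or $\pm e_i\pm e_j$ with $i,j$ outside the blocks. Taking ultraproducts gives sets $F$ and $V$, a positive matrix $M$ indexed by $E\sqcup F$, and vectors $\phi(f)\in\ell^2(V)$ with the same properties.

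Realise $M$ as a Gram matrix. The closed span of the vectors indexed by $F$ is isometric to the closed span $W$ of $\phi(F)$. Projecting the vectors indexed by $E$ onto it, we obtain $y_a\in W$ for $a\in E$ such that
$$y_a\cdot\phi(f)=M(a,f)\quad(f\in F),\qquad A-(y_a\cdot y_b)_{a,b\in E}\ \text{ is positive.}$$

We claim that each $y=y_a$ has finite support. Join two elements of $V$ if they both lie in the support of some $\phi(f)$, and let $C$ be a component of the resulting graph. The restriction $y|_C$ lies in the closed span of those $\phi(f)$ which are supported in $C$. If it is nonzero, it has nonzero integer product with one of them, and so has norm at least $1/2$. Hence $y$ vanishes on all but finitely many components. If $C$ is infinite then it does not meet the blocks, and for each of its edges $ij$ one of $y_i\pm y_j$ is an integer. The distance from $y_i$ to $\zz$ is therefore constant on $C$. Since $y\in\ell^2(V)$, this distance is zero and only finitely many $y_i$ are nonzero. This proves the claim.

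Choose representatives for the finitely many elements of $V$ in the supports of the $y_a$. For most $n$ they give distinct elements of $V_n$. Placing the same coordinates there, we obtain $y_{a,n}\in\rr^{V_n}$ with $y_{a,n}\cdot y_{b,n}=y_a\cdot y_b$. For most $n$ we also have
$$y_{a,n}\cdot\phi_n(f)=M_n(a,f)\qquad\text{for all }a\in E,\ f\in F_n,$$
since a sequence of exceptions would define an exception in $F$. For such $n$, the matrix $M_n$ is the Gram matrix of the $y_{a,n}$ and $\phi_n(f)$ plus a positive matrix supported on $E\times E$. So it is positive, a contradiction.

It remains to remove the extra hypothesis. Let $k_0\ge1$ be at least as large as the constants just found for the $1\times1$ matrices $(0)$, $(1)$ and $(2)$. Every finite $k_0$-positive integer matrix with diagonal entries at most 2 is positive, by induction on its order: take $E$ to be one index and $F$ to be the rest. So the extra hypothesis holds automatically once $k(A)\ge k_0$.
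\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Suppose that for each $n\ge2$ there is a matrix $G_n$ as in the statement, indexed by $X_n$, such that $G_n-tJ$ is $n$-positive but not positive. By 2-positivity the entries of the $G_n$ lie in a finite set. Let $G$ and $X$ be the ultraproducts. Then $G-tJ$ is the Gram matrix of vectors $u_x$ in a Hilbert space $H_0$. In $H=H_0\oplus\rr$ write $x$ for the vector $(u_x,\sqrt t)$, and let $Q=(0,1/\sqrt t)$. Then
$$x\cdot x'=G(x,x'),\qquad Q\cdot x=1,\qquad Q^2=1/t.$$

Let $Y$ be the weak closure of $X$ in $H$. It is weakly compact, and lies in the closed span of $X$. Passing to weak limits in one variable at a time, we see that $y\cdot y'\in\zz$ for all $y,y'\in Y$. Also $Q\cdot y=1$, so $y\ne0$ and $y^2\ge1$. Since the products are integers, the set $\{y\in Y\mid y\cdot h=h^2\}$ is a weakly open neighbourhood of $h$ in $Y$. Hence there is a finite set $E\subset Y$ such that
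\begin{equation}
\label{eqn:cover}
\text{for each $x\in X$ there is $h\in E$ with $x\cdot h=h^2$.}
\end{equation}

We now transfer $E$ back to the finite matrices. For $h\in E$ choose a finite combination $\sum c_ix^i$ of elements of $X$ at distance less than $1/4$ from $h$. As $x^2\le3$, the integer $h\cdot x$ is the one nearest to $\sum c_iG(x^i,x)$, for every $x\in X$. Choose representatives $(x^i_n)$, and for $x\in X_n$ let $h_n(x)$ be an integer nearest to $\sum c_iG_n(x^i_n,x)$. These functions take finitely many values, and their ultraproduct is $x\mapsto h\cdot x$. By (\ref{eqn:cover}), for most $n$ every $x\in X_n$ satisfies $h_n(x)=h^2$ for some $h\in E$. Let $\pi_n(x)$ be such an $h$, and let $\pi:X\to E$ be the ultraproduct of the maps $\pi_n$.

On the real vector space with basis $E\sqcup X_n$ define a symmetric form by
\begin{gather*}
b_n(h,h')=h\cdot h'-t,\qquad b_n(h,x)=h_n(x)-t,\\
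b_n(x,x')=G_n(x,x')-t.
\end{gather*}
Let $M_n$ be its matrix in the basis consisting of $E$ and the vectors $f_x=x-\pi_n(x)$. The $E\times E$ block $A$ does not depend on $n$. In all the other entries $t$ cancels, so they are integers, and they lie in a fixed finite set. Moreover
$$b_n(f_x,f_x)=G_n(x,x)-\pi_n(x)^2\le2.$$
The ultraproduct of the $M_n$ is the Gram matrix of the vectors $h-tQ$ and $x-\pi(x)$ in $H$, so it is positive. Thus $M_n$ is $k(A)$-positive for most $n$, and then $b_n$ is positive by Lemma \ref{lem:roots}. Its restriction to $X_n$ is $G_n-tJ$, which is a contradiction.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose $\sigma_1>\sigma_2>\cdots$ are elements of $\calh_\ell$ with $(\ell-3)\sigma_n<1$. Choose corresponding Gram matrices $K_n$ of symmetric bases, with diagonal entries at most $\ell$. Put
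$$G_n=K_n-(\ell-3)J,\qquad t_n=\frac1{\sigma_n}-(\ell-3)>0.$$
By Lemma \ref{lem:shift}, $G_n$ is positive-definite, and $G_n-sJ$ is positive if and only if $s\le t_n$. The diagonal entries of $G_n$ are at most 3, so $t_n\le3$, and the $t_n$ increase strictly to a limit $t>0$.

Let $k$ be given by Theorem \ref{thm:local} for this $t$. Each $G_n$ has a principal submatrix $G_n'$ of order at most $k$ for which $G_n'-tJ$ is not positive. There are only finitely many positive-definite integer matrices of order at most $k$ with diagonal entries at most 3, so one matrix $G'$ occurs for infinitely many $n$. For these $n$ the matrix $G'-t_nJ$ is positive. Passing to the limit shows that $G'-tJ$ is positive, a contradiction.
\end{proof}

For part (b) we start from a Lorentzian unimodular lattice.

\begin{lemma}
\label{lem:lorentz}
Every negative rational number $\nu$ equals $\nu(G)$ for an integer matrix $G$ of signature $(N-1,1)$, for some $N$, with diagonal entries in $\{1,3\}$ and first row $(1,0,\dots,0)$.
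\end{lemma}

\begin{proof}
For $k\ge1$ consider the lattice with an orthogonal basis consisting of $a_1,b_1,\dots,a_k,b_k$ of norm 1 and $c$ of norm $-1$. The vectors
$$a_1,\quad b_1,\quad a_{j+1}-a_j-b_j,\quad b_{j+1}-a_j-b_j\ \ (1\le j<k),\quad c-a_k-b_k$$
form another basis, and have norms 1 and 3. Let $G_k$ be their Gram matrix. The covector which equals 1 on each of them takes the value $2^j-1$ on $a_j$ and $b_j$, and the value $2^{k+1}-1$ on $c$. Hence
$$\nu(G_k)=2\sum_{j=1}^k(2^j-1)^2-(2^{k+1}-1)^2<\left(\frac83-4\right)(2^k-1)^2.$$
So the $\nu(G_k)$ are integers tending to $-\infty$.

Choose $d\ge2$ with $d\nu\in\zz$. The matrix $B=2I+J$ of order $2d-2$ is positive-definite with diagonal entries 3, and $\nu(B)=1-1/d$. Choose $r\ge0$ so that $\nu-r\nu(B)$ is an integer, and then $k$ so that
$$m=\nu-r\nu(B)-\nu(G_k)\ge1.$$
Let $G$ be the block sum of $I_m$, $r$ copies of $B$, and $G_k$.
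\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose first that $1/(\ell-3)\le\sigma<1$. We claim there is a CQHL with Hall fraction $\sigma$ and a symmetric basis $v_1,\dots,v_N$ satisfying
\begin{equation}
\label{eqn:close}
v_i^2\le\ell,\qquad(v_i-v_1)^2\le4\qquad(1\le i\le N).
\end{equation}
If $\sigma=1/(\ell-3)$ take the Gram matrix
$$\left(\begin{matrix}\ell-2&\ell-4\\ \ell-4&\ell-2\end{matrix}\right).$$
Otherwise apply Lemma \ref{lem:lorentz} with $1/\nu=1/\sigma-(\ell-3)<0$, and put $K=G+(\ell-3)J$. By Lemma \ref{lem:shift}, $K$ is positive-definite with $\nu(K)=\sigma$. Its diagonal entries are $\ell-2$ and $\ell$, and $(v_i-v_1)^2=G_{ii}+1\le4$ for $i>1$.

Among all CQHLs with Hall fraction $\sigma$ and a symmetric basis satisfying (\ref{eqn:close}), choose $(\Gamma,Q)$ of least rank. We show that $\Gamma$ is indecomposable. Suppose that $\Gamma=\Gamma_1\oplus\Gamma_2$ with both summands nonzero, and let $P$ be the projection to $\Gamma_1$. Recall that $\Gamma$ has no vectors of norm 1, and that its vectors of norm 2 are neutral. The neutral vector $v_i-v_1$ therefore either lies in one summand or has two components of norm 2. In both cases $P(v_i-v_1)$ is neutral. Thus $Q\circ P=cQ$, where $c=Q(Pv_1)$, and $P^2=P$ forces $c\in\{0,1\}$. After interchanging the summands we may assume $c=1$, so that $Q\in\Gamma_1\otimes\rr$. Choose a basis of $\Gamma_1\otimes\rr$ from among the vectors $Pv_i$, including $Pv_1$. It generates a CQHL of smaller rank with Hall fraction $\sigma$, and it satisfies (\ref{eqn:close}). This is a contradiction. Hence $(\Gamma,Q)$ is primitive and $\lmax=L\le\ell$.

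Finally, any rational $\sigma\ge1$ can be written as $\sigma'+m/3$ with $1/2\le\sigma'<5/6$ and $m$ a positive integer. Take the lattice just found for $\sigma'$, and add $m$ orthogonal copies of the CQHL with Gram matrix $(3)$.
\end{proof}

\begin{remark}
The number $3$ in Theorem \ref{thm:local} cannot be replaced by $4$. Otherwise the proof of (a), applied to $K_n-J$, would show that $\calh_5$ is well-ordered below $1$, contrary to (b).
\end{remark}

\section{$L$-minimal lattices}
\label{sec:minimal}

In this section and the next we use the form
\begin{equation}
\label{eqn:circ}
x\circ y=x\cdot y-(\ell-2)Q(x)Q(y)
\end{equation}
on $\Gamma$. Since $\ell$ is odd and $Q$ is characteristic, this form is even. For standard facts and tables concerning root systems we refer to \cite{bourbaki}.

\begin{proof}[Proof of Theorem \ref{thm:ade}]
Put $\ell=2p+1$, and suppose that $\sigma\in\Sigma_p$. By (\ref{eqn:cs}), every vector of charge 1 has norm greater than $\ell-2$, and hence at least $\ell$. Also $9/\sigma>9(\ell-2)>\ell$. By Lemma \ref{lem:summands}, $(\Gamma,Q)$ is $L$-minimal if and only if it has a symmetric basis of vectors of norm $\ell$.

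Suppose it has such a basis. By Lemma \ref{lem:shift} the lattice $R=(\Gamma,\circ)$ is positive-definite, and the basis vectors have norm 2 in $R$. By Witt's theorem the vectors of norm 2 in $R$ form a root system of type $ADE$. Choose a set $\Delta$ of simple roots on which $Q$ is nonnegative. The basis vectors are roots of charge 1, so they are nonnegative integer combinations of $\Delta$. Since they span $R$, each $\alpha\in\Delta$ occurs in at least one of them, and therefore $Q(\alpha)\in\{0,1\}$. Mark the simple roots of charge 1. Each component of $\Delta$ supports a basis vector, and so contains a marked node. We have obtained a marked diagram $D$.

Any two choices of $\Delta$ differ by an element of the Weyl group which fixes $Q$. So $D$ depends only on the isomorphism class of $(\Gamma,Q)$. In turn $D$ determines $R$ and $Q$, and hence $\Gamma$ by (\ref{eqn:circ}). The norm of $Q$ as a covector on $R$ is $\nu(D)$, so Lemma \ref{lem:shift} gives $1/\sigma=\ell-2+1/\nu(D)$.

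Conversely let $D$ be a marked diagram. Let $R$ be its root lattice, and let $Q$ take the value 1 on marked simple roots and 0 on the others. For each node $\alpha$ choose a shortest path from $\alpha$ to the set of marked nodes, and let $v_\alpha$ be the sum of the simple roots on this path. It is a root of charge 1. If the nodes are ordered by their distance from the marked nodes, the matrix expressing the $v_\alpha$ in terms of the simple roots is unitriangular. So the $v_\alpha$ form a basis of $R$. The form defined by (\ref{eqn:circ}) is positive-definite and gives each $v_\alpha$ the norm $\ell$. Since $R$ has a root of charge 1 we have $\nu(D)\ge1/2$, and so $\ell-2<1/\sigma\le\ell$. Thus we obtain an $L$-minimal lattice with $\sigma\in\Sigma_p$, and its marked diagram is $D$.
\end{proof}

\begin{remark}
The vectors of norm $2$ in $\Gamma$ are the neutral roots of $R$, so they form the root system of the unmarked part of $D$. In \cite{fst} a lattice is called maximally symmetric if these vectors generate $\ker Q$. This happens exactly when $D$ has a single marked node.
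\end{remark}

Let $\caln$ consist of $0$ and the numbers $\nu(D)$. This set is closed under addition. It contains $1-1/a$ for every $a\ge2$ (mark an end node of $A_{a-1}$), and hence all positive integers.

\begin{proposition}
\label{prop:omega}
The set $\caln$ is closed, and its set of limit points is $1+\caln$. The Hall fractions of $L$-minimal lattices in any window $\Sigma_p$ form a well-ordered set of order type $\omega^\omega$.
\end{proposition}

\begin{proof}
Fundamental weights have norm at least $1/2$ and nonnegative products. So if $\nu(D)\le C$, then $D$ has at most $2C$ marked nodes, and their weights have norm at most $C$. Suppose also that $D$ is connected and has sufficiently many nodes in terms of $C$.

In type $D_n$ the two spinor weights have norm $n/4$ and are excluded, so $\nu(D)$ is an integer. In type $A_{n-1}$ the $k$th weight has norm $k(n-k)/n$, so all marked nodes are within $2C$ of an end. The sum of their weights is then the projection, to the hyperplane with coordinate sum zero, of a nonzero vector of bounded norm in $\zz^n$. Thus $\nu(D)=a-b^2/n$ for integers $a\ge1$ and $b$ from a finite set.

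It follows that a bounded sequence of values of $\nu$ on connected diagrams has a subsequence which is constant or increases to a positive integer. The number of components is bounded in terms of $C$. Hence every bounded sequence in $\caln$ has a subsequence which is constant or increases to an element of $1+\caln$. So $\caln$ is closed and well-ordered. Conversely $\nu+1$ is the limit of $\nu+1-1/a$. The $k$th derived set of $\caln$ is therefore $k+\caln$. These sets are nonempty and their least elements are unbounded, so $\caln$ has order type $\omega^\omega$. Finally $\sigma$ is an increasing function of $\nu(D)$.
\end{proof}

\section{Proof of Theorem \ref{thm:gap}}
\label{sec:gap}

Throughout this section $(\Gamma,Q)$ is a CQHL of rank $N$ with $L\le\ell$ and
$$t=\frac1\sigma=\ell-2-\epsilon,\qquad0<\epsilon<\frac14.$$
We must show that $\epsilon\ge1/1240$, and that equality can occur.

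\begin{lemma}
\label{lem:nonull}
No vector of charge 1 has norm less than $\ell$.
\end{lemma}

\begin{proof}
By (\ref{eqn:cs}) and parity such a vector $x$ would have norm $\ell-2$. Then $u=x-tQ$ is orthogonal to $Q$ and has norm $\epsilon$. Let $v$ belong to a symmetric basis of vectors of norm at most $\ell$. Then $(v-tQ)^2\le2+\epsilon$, so
$$|u\cdot v|=|u\cdot(v-tQ)|\le\sqrt{\epsilon(2+\epsilon)}<1-\epsilon.$$
Also $u\cdot v=x\cdot v-t\equiv\epsilon\pmod\zz$. Thus $u\cdot v=\epsilon$ for every basis vector, and so $u=\epsilon Q$. This contradicts $u\cdot Q=0$.
\end{proof}

From now on we work with the form (\ref{eqn:circ}). It has signature $(N-1,1)$ and is positive-definite on $\ker Q$. By Lemma \ref{lem:nonull}, $\Gamma$ has a basis of vectors $v$ with $v\circ v=2$ and $Q(v)=1$.

\begin{lemma}
\label{lem:simple}
There is a basis $\Delta$ of $\Gamma$ such that $\alpha\circ\alpha=2$, $Q(\alpha)\in\{0,1\}$ and $\alpha\circ\beta\le0$ for all distinct $\alpha,\beta\in\Delta$.
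\end{lemma}

\begin{proof}
The set $\Phi$ of vectors $\alpha$ with $\alpha\circ\alpha=2$ and $Q(\alpha)\in\{0,1\}$ is finite, since they have norm at most $\ell$ in the original form. Perturb $Q$ to a real linear function $g$ which is nonzero on $\Phi$ and positive on its elements of charge 1. Among the bases contained in $\Phi\cap\{g>0\}$, choose $\Delta$ to minimise the sum of the values of $g$.

Suppose $\alpha\circ\beta=m>0$ for distinct $\alpha,\beta\in\Delta$. If $Q(\alpha)=Q(\beta)$, then $\alpha-\beta$ is neutral and nonzero, so $4-2m>0$ and $m=1$. Thus $\alpha-\beta\in\Phi$. We may assume $g(\alpha)>g(\beta)$, and replace $\alpha$ by $\alpha-\beta$. If instead $Q(\alpha)=1$ and $Q(\beta)=0$, replace $\alpha$ by $\alpha-m\beta$, which is an element of $\Phi$ of charge 1. In both cases the sum decreases, a contradiction.
\end{proof}

Regard $\Delta$ as a graph with $-\alpha\circ\beta$ edges between $\alpha$ and $\beta$. Let $\xi\in\Gamma\otimes\rr$ be defined by $\xi\circ x=Q(x)$, so that $\xi\circ\xi=-1/\epsilon$ by Lemma \ref{lem:shift}. If $U$ is a subspace of signature $(\dim U-1,1)$, then its orthogonal complement is positive-definite. The projection $\xi_U$ of $\xi$ to $U$ therefore satisfies
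\begin{equation}
\label{eqn:project}
1/\epsilon\le-\xi_U\circ\xi_U.
\end{equation}

If $\alpha\circ\beta=-m\le-3$ for some $\alpha,\beta\in\Delta$, take $U$ to be their span. Then (\ref{eqn:project}) gives $1/\epsilon\le2/(m-2)\le2$, which is impossible. So all edges have multiplicity at most 2. The form is not positive-definite, so $\Delta$ is not a union of Dynkin diagrams, and it contains an induced affine diagram $X$ of type $\tilde A$, $\tilde D$ or $\tilde E$. Choose $X$ with as few nodes as possible. Let $\delta$ be its primitive null vector with positive coefficients. Since the form is nondegenerate, there is $\alpha\in\Delta\setminus X$ with $\alpha\circ\delta=-m\le-1$.

\begin{lemma}
\label{lem:nine}
The diagram $X$ has at most nine nodes.
\end{lemma}

\begin{proof}
Otherwise $\Delta$ has no double edges, and $X$ is a cycle or has type $\tilde D$. If $\alpha$ has two neighbours in $X$, there is a cycle through $\alpha$ with fewer nodes than $X$, and hence an induced one. So $\alpha$ has one neighbour in $X$. If $X$ is a cycle then $X\cup\{\alpha\}$ contains $\tilde E_7$. If $X$ has type $\tilde D$, then $X\cup\{\alpha\}$ contains $\tilde E_8$ when the neighbour is a leaf, and a smaller diagram of type $\tilde D$ when it is not. Each case contradicts the choice of $X$.
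\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Put $h=Q(\delta)$ and $a=Q(\alpha)\in\{0,1\}$. Then $h\ge0$ is at most the sum of the coefficients of $\delta$. By Lemma \ref{lem:nine} this sum is at most 18, unless $X=\tilde E_8$, when it is 30. Taking $U$ to be the span of $\alpha$ and $\delta$ in (\ref{eqn:project}) gives
$$\frac1\epsilon\le\frac{2h^2}{m^2}+\frac{2ah}m.$$
This is at most 684 if $h\le18$, and at most 480 if $m\ge2$.

There remains the case $X=\tilde E_8$ and $m=1$. Then $\alpha$ is joined by a single edge to the node $\alpha_0$ whose coefficient in $\delta$ is 1, and to no other node of $X$. So $X\cup\{\alpha\}$ is the diagram $E_{10}$. Its span $U$ is the orthogonal sum of the span of $E_8$ and the plane spanned by $\alpha$ and $\delta$. Let $a_0,a_1,\dots,a_8$ be the charges of the nodes of $X$. Let $\omega_i$ be the fundamental weights of $E_8$, and $\theta_i$ the coefficients of its highest root. Then
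\begin{equation}
\label{eqn:e10}
-\xi_U\circ\xi_U=2h(h+a)-\Big(\sum_{i=1}^8a_i\omega_i\Big)^2,\qquad h=a_0+\sum_{i=1}^8\theta_ia_i.
\end{equation}
The $\theta_i$ are $2,3,4,6,5,4,3,2$, and the corresponding norms $\omega_i^2$ are $4,8,14,30,20,12,6,2$. Hence $\omega_i\cdot\omega_j\le\theta_i\theta_j$, and (\ref{eqn:e10}) is a polynomial in the charges with nonnegative coefficients. It is largest when all the charges equal 1. Then $h=30$ and $\sum\omega_i$ is the Weyl vector of $E_8$, of norm 620, so its value is
$$2\cdot30\cdot31-620=1240.$$
This proves that $\epsilon\ge1/1240$.

The same calculation shows that the Cartan matrix $C$ of $E_{10}$ has $\nu(C)=-1240$. By Lemma \ref{lem:shift}, $C+(\ell-2)J$ is positive-definite, and defines a CQHL with $\epsilon=1/1240$. It is primitive with $\lmax=\ell$, by Lemmas \ref{lem:nonull} and \ref{lem:summands}.
\end{proof}

\begin{remark}
Between $1/(\ell-2)$ and $1/(\ell-3)$ we have shown that $\calh_\ell$ is well-ordered and have found its least element, but we have not listed its other elements. The proof of Theorem \ref{thm:local} gives no explicit value for $k$.
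\end{remark}

\section{Example: Fractions between $1/2$ and $2/3$}
\label{sec:example}

For $p=1$ Theorem \ref{thm:ade} gives $\sigma=\nu/(1+\nu)$, so the interval $[1/2,2/3)$ corresponds to $1\le\nu<2$.

\begin{proposition}
\label{prop:list}
The Hall fractions of $L$-minimal lattices in $[1/2,2/3)$ are the numbers $(2-\eta)/(3-\eta)$, where
$$\eta=\frac1a+\frac1b\quad(a,b\ge2)\qquad\text{or}\qquad\eta=\frac4n\quad(n\ge4).$$
\end{proposition}

\begin{proof}
Write $\eta=2-\nu(D)$. The first family comes from $A_{a-1}\sqcup A_{b-1}$ with one end node marked in each component. The second comes from $A_{n-1}$ with its second node marked.

Conversely, suppose first that $D$ is connected and $\nu(D)<2$. The product of the corresponding weight with the highest root is less than 2. So just one node is marked, and its weight is minuscule. The norms of minuscule weights are $k(n-k)/n$ for $A_{n-1}$, $1$ and $n/4$ for $D_n$, $4/3$ for $E_6$, and $3/2$ for $E_7$. Those less than 2 have the form $1-1/a$ or $2-4/n$, apart from $5/4=2-1/2-1/4$.

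Now let $D$ be disconnected, with $\nu(D)<2$. Each component contributes at least $1/2$, so there are three possibilities.
\begin{itemize}
\item There are two components with values less than 1. This gives the first family.
\item There are three components with values $1-1/a$, $1-1/b$ and $1-1/c$. Then $\eta=1/a+1/b+1/c-1>0$, so $(a,b,c)$ is, up to order, $(2,2,c)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In each case $\eta$ is a unit fraction.
\item One component has value $1-1/a$, and the other has value $1$, $6/5$, $5/4$, $4/3$ or $10/7$. Then $\eta$ is a unit fraction, or $3/10=1/5+1/10$, or $2/15=4/30$.
\end{itemize}
Unit fractions belong to the second family, so this completes the proof.
\end{proof}

In increasing order the list begins
$$\frac12,\quad\frac7{13},\quad\frac6{11},\quad\frac59,\quad\frac{13}{23},\quad\frac47.$$
In particular no $L$-minimal lattice, of any rank, has Hall fraction $8/15$ or $9/17$. By Corollary \ref{cor:ell}, both fractions occur with $\lmax=5$.

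\begin{thebibliography}{99}
\bibitem{bourbaki} N.~Bourbaki. \textsl{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.
\bibitem{cgss} P.~J.~Cameron, J.-M.~Goethals, J.~J.~Seidel \& E.~E.~Shult. \textsl{Line graphs, root systems, and elliptic geometry}, J.~Algebra {\bf 43} 1976, 305--327.
\bibitem{ck} C.~C.~Chang \& H.~J.~Keisler. \textsl{Model theory}, third edition, North-Holland, 1990.
\bibitem{cs} J.~H.~Conway \& N.~J.~A.~Sloane. \textsl{Sphere packings, lattices and groups}, third edition, Springer, 1999.
\bibitem{fkst} J.~Fr\"ohlich, T.~Kerler, U.~M.~Studer \& E.~Thiran. \textsl{Structuring the set of incompressible quantum Hall fluids}, Nuclear Phys.~B {\bf 453} 1995, 670--704; cond-mat/9505156.
\bibitem{fst} J.~Fr\"ohlich, U.~M.~Studer \& E.~Thiran. \textsl{A classification of quantum Hall fluids}, J.~Stat.~Phys. {\bf 86} 1997, 821--897; cond-mat/9503113.
\bibitem{ft} J.~Fr\"ohlich \& E.~Thiran. \textsl{Integral quadratic forms, Kac--Moody algebras, and fractional quantum Hall effect: an $ADE$-$\mathcal O$ classification}, J.~Stat.~Phys. {\bf 76} 1994, 209--283.
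\bibitem{h} A.~J.~Hoffman. \textsl{On graphs whose least eigenvalue exceeds $-1-\sqrt2$}, Linear Algebra Appl. {\bf 16} 1977, 153--165.
\bibitem{jp} Z.~Jiang \& A.~Polyanskii. \textsl{Forbidden induced subgraphs for graphs and signed graphs with eigenvalues bounded from below}, arXiv:2111.10366.
\bibitem{kuo} E.-J.~Kuo. \textsl{Halperin states can produce any filling fractions}, arXiv:2004.09035.
\bibitem{v} G.~R.~Vijayakumar. \textsl{Signed graphs represented by $D_\infty$}, European J.~Combin. {\bf 8} 1987, 103--112.
\bibitem{zhk} S.~C.~Zhang, T.~H.~Hansson \& S.~Kivelson. \textsl{Effective-field-theory model for the fractional quantum Hall effect}, Phys.~Rev.~Lett. {\bf 62} 1989, 82--85.
\end{thebibliography}
\end{document}
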